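# Finite cycles of indecomposable modules: short proofs and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malicki, de la Peña and Skowroński described the cycle-finite cyclic components of Auslander–Reiten quivers in two theorems, one for infinite and one for finite components. We attach to such a component a function on indecomposable modules that never decreases along a nonzero homomorphism. It gives a short proof of the theorem on finite components at full strength. The theorem on infinite components is false as stated. We refute two of its five assertions, prove the other three, and prove a substitute for one of the false ones.

## 0. Introduction

All algebras in this paper are basic artin algebras over a commutative artin ring $K$. For an algebra $A$, we write $\operatorname{mod}A$ for the category of finitely generated right modules and $\operatorname{ind}A$ for its indecomposable objects, taken up to isomorphism. The infinite radical of $\operatorname{mod}A$ is $\operatorname{rad}^\infty_A$, the Auslander–Reiten quiver is $\Gamma_A$, and its translation is $\tau$. The length of a module $X$ over $K$ is $|X|$.

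A *path* in $\operatorname{ind}A$ is a sequence of nonzero nonisomorphisms, and a *cycle* is a closed path. A module lying on no cycle is *directing*. A nondirecting module is *cycle-finite* if no cycle through it involves a map from $\operatorname{rad}^\infty_A$. Ringel [Ri] proved that a sincere directing module is faithful and that its algebra is tilted.

Malicki, de la Peña and Skowroński [MPS] took up the corresponding problem for cycle-finite modules. The vertices of $\Gamma_A$ lying on oriented cycles span a subquiver. We call a connected component of this subquiver a *cycle-finite component* if it contains a cycle-finite module. Theorems 1.1 and 1.2 of [MPS] describe the infinite and the finite cycle-finite components, respectively. See [MS4] for a survey and [MS3] for a continuation.

In [MPS], the finite case rests on a characterization of quasitilted and generalized double tilted algebras [Sk4] and on the structure theory of both classes. The infinite case adapts the proofs in [MS1] and [MS2]. Faithfulness is then deduced separately in each case.

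We prove faithfulness first, by one short argument for both cases. We then count how many translations carry a module to the boundary of the class of successors of the component. In the finite case, this count and two approximations verify the definition of a generalized double tilted algebra directly. The infinite case cannot be proved at full strength, because of the counterexamples in Section 5.

Several ideas are borrowed. Proposition 2.2 adapts Ringel's argument for directing modules [Ri, 2.4]. The set $\Delta$ in Section 2 is modelled on slices [Ri] and multisections [RS]. The approximation argument follows the Liu–Skowroński criterion for tilted algebras [Li2], [Sk1]. As in [MPS], the shape of an infinite component comes from [HPR] and [Li1]. The examples use gluing along nodes [MV] and a one-point extension of the kind found in [MPS, Example 7.1].

Section 1 states the results and Section 2 contains the common tools. Sections 3 and 4 prove Theorems 1.1 and 1.2, and Section 5 gives the examples. For background we refer to [ARS] and [Ri].

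## 1. Main results and related background

Let $\Omega\subseteq\operatorname{ind}A$, and let $e$ be the sum of the primitive idempotents, from a fixed decomposition of $1$, that do not annihilate $\Omega$. The *support algebra* and the *faithful algebra* of $\Omega$ are
$$\operatorname{Supp}(\Omega)=A/A(1-e)A,\qquad B(\Omega)=A/\operatorname{ann}\Omega .$$
The set $\Omega$ is *sincere* if $e=1$, and *convex* if it contains every path in $\operatorname{ind}A$ with both ends in $\Omega$. It is *generalized standard* if $\operatorname{rad}_A^\infty$ vanishes on it.

A sincere generalized standard family $\mathcal C$ of components of $\Gamma_A$ is *separating* if the other components split into families $\mathcal P$ and $\mathcal Q$ such that
$$\operatorname{Hom}(\mathcal Q,\mathcal P)=\operatorname{Hom}(\mathcal Q,\mathcal C)=\operatorname{Hom}(\mathcal C,\mathcal P)=0$$
and every map from $\mathcal P$ to $\mathcal Q$ factors through $\operatorname{add}\mathcal C$. By sincerity, a component containing both a projective and an injective module belongs to every separating family.

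An algebra is *generalized double tilted* if it has a separating component that is *almost acyclic*, meaning that only finitely many of its modules lie on oriented cycles. Such a component is called *connecting*. Of its *core* we need two properties [RS, Section 2]. The core contains every oriented cycle of the component, and each of its modules lies on a path from an injective to a projective module.

A full subquiver $\Omega$ of $\Gamma_A$ is *cyclic* if each of its modules lies on an oriented cycle in $\Omega$. It is *coherent* if each of its projective modules starts, and each of its injective modules ends, an infinite sectional path in $\Omega$. We call it *strongly coherent* if all its modules start and end such paths (compare [MS3]). Of *generalized multicoil algebras* we need only that they have a separating family of coherent components [MS2, Theorem A].

For an infinite cycle-finite component $\Gamma$, Theorem 1.1 of [MPS] asserts that there are infinite full translation subquivers $\Gamma_1,\dots,\Gamma_r$ with the following properties, where $\Gamma^{cc}$ is their union.

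- **(A)** Each $\Gamma_i$ is cyclic and coherent.
- **(B)** Each $\operatorname{Supp}(\Gamma_i)$ equals $B(\Gamma_i)$ and is a generalized multicoil algebra.
- **(C)** The $\Gamma_i$ are disjoint, and $\Gamma^{cc}$ is cofinite in $\Gamma$ and maximal cyclic coherent.
- **(D)** $B(\Gamma\setminus\Gamma^{cc})$ is representation-finite.
- **(E)** $\operatorname{Supp}(\Gamma)=B(\Gamma)$.

To state what is true, we need one more notion. Let $p,q$ be positive integers, and call $pj-qi$ the *level* of $(i,j)\in\mathbb Z^2$. Suppose that indecomposable modules $X(i,j)$ are given at all large levels, that two of them are isomorphic exactly when their indices differ by a multiple of $(p,q)$, and that there are almost split sequences
$$0\to X(i,j)\to X(i,j+1)\oplus X(i+1,j)\to X(i+1,j+1)\to0. \tag{1}$$
For large $m$, we call the set $U_m$ of these modules of level at least $m$ a *cylinder*. Increasing $m$ removes only finitely many modules. Fixing $i$ and letting $j\to\infty$ gives a *ray*. Fixing $j$ and letting $i\to-\infty$ gives a *coray*. Both are infinite sectional paths.

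**Theorem 1.1.** *Let $\Gamma$ be an infinite cycle-finite component for an algebra $A$.*

*(i) Up to finitely many modules, $\Gamma$ is a disjoint union of finitely many cylinders.*

*(ii) $\Gamma$ has a largest cyclic coherent and a largest cyclic strongly coherent full subquiver. Both are cofinite. The second has finitely many connected components, all infinite.*

*(iii) $\operatorname{Supp}(\Gamma)=B(\Gamma)$.*

*(iv) Every cylinder $U_m\subseteq\Gamma$ with $m$ large contains a coray $\kappa$ and a ray $\rho$ such that $\operatorname{ann}U_m=\operatorname{ann}\kappa\cap\operatorname{ann}\rho$, and $B(\kappa)$ and $B(\rho)^{\rm op}$ are almost concealed canonical algebras.*

Thus (A), (C) and (E) hold, with $r=1$ and $\Gamma_1$ the largest cyclic coherent subquiver. If connected $\Gamma_i$ are wanted, take the components of the strongly coherent one; maximality then refers to that class.

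Part (iv) is our substitute for (B). It says that $B(U_m)$ is a subdirect product of two quasitilted algebras of canonical type. We do not decide whether $B(U_m)$ is itself a generalized multicoil algebra.

The next statement is Theorem 1.2 of [MPS] in full.

**Theorem 1.2.** *Let $\Gamma$ be a finite cycle-finite component for an algebra $A$.*

*(i) $\operatorname{Supp}(\Gamma)$ is a generalized double tilted algebra.*

*(ii) $\Gamma$ is the core of the unique almost acyclic connecting component of $\Gamma_{B(\Gamma)}$.*

*(iii) $\operatorname{Supp}(\Gamma)=B(\Gamma)$.*

Finally, (B) and (D) are false.

**Theorem 1.3.** *Over every algebraically closed field there are algebras $A_1$ and $A_2$, each with an infinite cycle-finite component $\Gamma$, such that the following hold.*

*(i) For $A_1$, every finite family of subquivers of $\Gamma$ with cofinite union has a member whose support algebra is not a generalized multicoil algebra. If this member is cyclic and coherent, its support algebra also differs from its faithful algebra.*

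*(ii) For $A_2$, the algebra $B(\Gamma\setminus\Omega)$ is representation-infinite whenever $\Omega$ is a union of coherent subquivers.*

## 2. Cyclic components

We use the following standard facts about indecomposable modules. Here $D$ is the usual duality, and $\tau X=0$ for projective $X$.

- **(F1)** $\operatorname{Ext}^1(X,Y)\cong D\underline{\operatorname{Hom}}(\tau^{-1}Y,X)\cong D\overline{\operatorname{Hom}}(Y,\tau X)$, and $\underline{\operatorname{Hom}}(X,Y)\cong\overline{\operatorname{Hom}}(\tau X,\tau Y)$.
- **(F2)** Within a finite set of modules, all sufficiently long paths compose to zero (Harada–Sai).
- **(F3)** Irreducible maps along a sectional path have nonzero composite, and every oriented cycle in $\Gamma_A$ contains a pair $Y,\tau Y$ [BS].
- **(F4)** A set $\mathcal F$ with $\operatorname{Hom}(\mathcal F,\tau\mathcal F)=0$ is finite [Sk3, Lemma 2].
- **(F5)** If $\operatorname{rad}^\infty(X,Y)\neq0$, there are arrows $X\to X'$ and $Y'\to Y$ in $\Gamma_A$ with $\operatorname{rad}^\infty(X',Y)\ne0$ and $\operatorname{rad}^\infty(X,Y')\ne0$.

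**Lemma 2.1.** *A cycle-finite component is convex and generalized standard. Conversely, if the set of modules on cycles through a nondirecting module is generalized standard, then it is a cycle-finite component.*

*Proof.* Two vertices lie in the same component of the cyclic subquiver exactly when they lie on a common oriented cycle [MS1, Proposition 5.1]. A map outside $\operatorname{rad}^\infty$ between indecomposable modules yields a path in $\Gamma_A$ with the same ends. Now a path with ends in a cycle-finite component extends to a cycle through a cycle-finite module. So it involves no map from $\operatorname{rad}^\infty$ and refines to a path inside the component. The same refinement gives the converse. ∎

For a quotient algebra $B$ of $A$ we have $\operatorname{rad}_B^\infty\subseteq\operatorname{rad}^\infty_A$. Hence a cycle-finite component $\Gamma$ remains one over $B(\Gamma)$.

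**Proposition 2.2.** *Every cycle-finite component $\Gamma$ satisfies $\operatorname{Supp}(\Gamma)=B(\Gamma)$.*

*Proof.* Let $f:P\to P'$ be a nonzero map between indecomposable projective modules, both having nonzero maps to $\Gamma$. Suppose that $\operatorname{Hom}(f,X)=0$ for all $X\in\Gamma$. Then $f$ is not invertible, so it is a minimal presentation of an indecomposable nonprojective module $C$. The exact sequence
$$0\to\operatorname{Hom}(C,X)\to\operatorname{Hom}(P',X)\to\operatorname{Hom}(P,X)\to D\operatorname{Hom}(X,\tau C)\to0$$
gives $\operatorname{Hom}(C,-)\cong\operatorname{Hom}(P',-)$ and $D\operatorname{Hom}(-,\tau C)\cong\operatorname{Hom}(P,-)$ on $\Gamma$.

Thus there are nonzero maps from $\Gamma$ to $\tau C$ and from $C$ to $\Gamma$. By convexity, the almost split sequence ending in $C$ lies in $\operatorname{add}\Gamma$. The functor $\operatorname{Hom}(C,-)\cong\operatorname{Hom}(P',-)$ is then exact on it, so it splits. This is a contradiction.

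Therefore $eAe\cap\operatorname{ann}\Gamma=0$, where $e$ is the support idempotent of $\Gamma$. Since $1-e$ annihilates $\Gamma$, we obtain $\operatorname{ann}\Gamma=A(1-e)A$. ∎

This proves part (iii) of Theorems 1.1 and 1.2.

Assume now that $\Gamma$ is sincere. Let $\mathcal S$ consist of $\Gamma$ and all its successors in $\operatorname{ind}A$. Then $\mathcal S$ contains all indecomposable injective modules. No module of $\mathcal S\setminus\Gamma$ maps nontrivially to a projective module, since every projective module maps nontrivially to the convex set $\Gamma$. Put
$$\Delta=\Gamma\cup\{X\in\mathcal S:\tau X\notin\mathcal S\},$$
and define $d:\operatorname{ind}A\to\mathbb Z\cup\{\pm\infty\}$ by
$$d(X)=\begin{cases}\ \ \,\inf\{k\ge0:\tau^kX\in\Delta\},&X\in\mathcal S,\\ -\inf\{k\geq1:\tau^{-k}X\in\mathcal S\},&X\notin\mathcal S.\end{cases}$$
So $\Delta=d^{-1}(0)$. Projective modules have $d\le0$, and injective modules have $d\geq0$.

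**Proposition 2.3.** *The function $d$ has the following properties.*

*(a) If $\operatorname{Hom}(X,Y)\neq0$, then $d(X)\le d(Y)$.*

*(b) If $Y$ is not projective, then $d(\tau Y)\geq d(Y)-1$, with equality when $Y\notin\Gamma$. Every arrow $X\to Y$ of $\Gamma_A$ satisfies $d(X)\geq d(Y)-1$.*

*(c) For each integer $k$, the set $d^{-1}(k)\setminus\Gamma$ is finite and consists of directing modules.*

*(d) The set $\mathcal C=d^{-1}(\mathbb Z)$ is a convex generalized standard component of $\Gamma_A$.*

*Proof.* (a) Suppose first that $X\in\mathcal S$, so that $Y\in\mathcal S$. We may assume that $X\notin\Delta$ and that $d(Y)$ is finite. Then $Y\notin\Gamma$ by convexity. Since $X$ has no nonzero map to a projective module, (F1) gives $\operatorname{Hom}(\tau X,\tau Y)\ne0$. As $\tau X\in\mathcal S$, also $\tau Y\in\mathcal S$, so $Y\notin\Delta$. Induction on $d(Y)$ applies.

Suppose next that $X\notin\mathcal S$. We may assume that $Y\notin\mathcal S$ and that $d(X)$ is finite. No injective module maps nontrivially to $Y$, so $\operatorname{Hom}(\tau^{-1}X,\tau^{-1}Y)\neq0$. If $\tau^{-1}Y\in\mathcal S$, then $d(Y)=-1\geq d(X)$. Otherwise $\tau^{-1}X\notin\mathcal S$, and induction on $-d(X)$ applies.

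(b) The first statement follows from the definition. For an arrow $X\to Y$, either $Y$ is not projective or $X$ is not injective. Apply (a) to the arrow $\tau Y\to X$ or $Y\to\tau^{-1}X$, respectively.

(c) Put $\mathcal F=d^{-1}(k)\setminus\Gamma$. By (a) and (b), $\operatorname{Hom}(\mathcal F,\tau\mathcal F)=0$, so $\mathcal F$ is finite by (F4). By (a) and the convexity of $\Gamma$, every cycle meeting $\mathcal F$ stays in $\mathcal F$. By (F2), such a cycle involves no map from $\operatorname{rad}^\infty$, so it refines to an oriented cycle of $\Gamma_A$ inside $\mathcal F$. By (F3), some $Y$ and $\tau Y$ then both lie in $\mathcal F$, which is impossible.

(d) By (a) and (b), $\mathcal C$ is a convex union of components. Suppose that $\operatorname{rad}^\infty(X,Y)\neq0$ with $X,Y\in\mathcal C$. By (F5), there is an infinite path $X\to X_1\to X_2\to\cdots$ with $\operatorname{rad}^\infty(X_n,Y)\ne0$ for all $n$. On it, $d$ stays between $d(X)$ and $d(Y)$, so it meets $\Gamma$ by (c). Thus we may assume $X\in\Gamma$, and dually also $Y\in\Gamma$. This contradicts Lemma 2.1.

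It follows that paths from $\Gamma$ to $\Delta$ refine to paths in $\Gamma_A$. Every $\tau$-orbit in $\mathcal C$ meets $\Delta$, so $\mathcal C$ is connected. ∎

## 3. Proof of Theorem 1.1

We may replace $A$ by $B=B(\Gamma)$. Indeed, suppose that $Z$ and $\tau_BZ$ lie in $\Gamma$. Comparing the two almost split sequences ending in $Z$ gives a nonzero map $\tau_BZ\to\tau_AZ$. By convexity, the sequence in $\operatorname{mod}A$ lies in $\operatorname{add}\Gamma$, so the two sequences coincide.

Let $\mathcal C$ be the component from Proposition 2.3. Its nondirecting modules are exactly those of $\Gamma$.

**Proof of (i).** A generalized standard component has only finitely many nonperiodic $\tau$-orbits [Sk2, Theorem 2.3]. A nonperiodic neighbour of a periodic module has a finite orbit, so there are finitely many such neighbours. Hence the periodic modules of $\mathcal C$ form finitely many stable components. The infinite ones are stable tubes [HPR], and each is a cylinder with $p=q$, up to finitely many modules.

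Almost all other modules of $\mathcal C$ lie far to the left or far to the right in one of finitely many infinite orbits. By duality, it suffices to treat the modules $\tau^nX$ with $X$ left stable and nonperiodic and $n$ large.

All neighbours of such a module are left stable. Indeed, if $\tau^{-k}P$ is a neighbour with $P$ projective, then $P$ is a neighbour of $\tau^{n+k}X$, and this bounds $n$. So these modules lie in one connected component $\mathcal D$ of the left stable part. It has finitely many orbits, none of them periodic. Liu's theorems [Li1, 2.2, 2.3 and 3.4] leave two cases.

*Case 1: $\mathcal D$ is a predecessor-closed subquiver of $\mathbb Z\Theta$ for an acyclic quiver $\Theta$.* Here $\Theta$ is finite. For large $n$, all predecessors of $\tau^nX$ in $\Gamma_A$ therefore lie in $\mathcal D$. Thus $\tau^nX\notin\Gamma$.

*Case 2: $\mathcal D$ contains a sectional path $\cdots\to X_3\to X_2\to X_1$ with $X_{k+s}=\tau^qX_k$, where $q>s\geq1$ and $X_1,\dots,X_s$ represent the distinct orbits of $\mathcal D$.* Put $p=q-s$ and $X(-n-k,-n)=\tau^nX_{k+1}$. At large levels, this gives a family with period $(p,q)$ and almost split sequences
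$$0\to X(i,j)\to X(i,j+1)\oplus X(i+1,j)\oplus T(i,j)\to X(i+1,j+1)\to0,$$
in which all summands of $T(i,j)$ are left stable. The differences $\delta(i,j)=|X(i+1,j)|-|X(i,j)|$ satisfy
$$\delta(i,j+1)=\delta(i,j)+|T(i,j)|.$$

Suppose that some $T(i,j)$ is nonzero. Then so are all $T(i-n,j-n)$ with $n\geq0$, and every ray meets these positions infinitely often. Hence $\delta$ tends to infinity along each of the $p$ rays, and is positive at all large levels. Lengths then decrease forever as one moves backwards along a coray, which is absurd. So $T=0$, and we have a cylinder.

Any two modules of a cylinder are joined by a path that follows a ray and then a coray. Thus every cylinder found above lies in $\Gamma$. Two of them share only finitely many modules, so they become disjoint when their levels are raised. ∎

**Proof of (ii).** Both classes of subquivers are closed under unions, so each has a largest member. Cylinders are connected, cyclic and strongly coherent, so both largest members are cofinite by (i). By (F2) and (F3), an infinite sectional path contains infinitely many modules. Hence each connected component of the strongly coherent member is infinite and contains one of the finitely many cylinders. ∎

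**Proof of (iv).** Take $m$ so large that $\operatorname{ann}U_{m'}=\operatorname{ann}U_m$ for all $m'\geq m$. A function $\phi$ that is additive on the sequences (1) satisfies
$$\phi(i,j)+\phi(i',j')=\phi(i',j)+\phi(i,j')\qquad(i'\le i,\ j'\geq j). \tag{2}$$
Choose $X(i_0,j_0)$ of minimal length among the modules of $U_m$ on its ray, and put $\kappa=\{X(i,j_0):i\le i_0\}$. By (2), we have $|X(i,j_0)|\le|X(i,j)|$ for all $i\le i_0$ and $j\geq j_0$.

We claim that each $X(i,j_0)\in\kappa$ embeds in $X(i,j_1)=X(i-p,j_0)$, where $j_1=j_0+q$. Choose irreducible maps so that the sequences (1) give pushout squares, with $g_j:X(i,j)\to X(i+1,j)$. Let $f:X(i,j_0)\to X(i,j_1)$ be the composite along the ray, and let $Y$ be its image.

Suppose that no $X(i,j)$ with $j_0\le j\le j_1$ is a summand of $Y$. Factoring $X(i,j_0)\to Y$ through the successive sequences (1) gives
$$f=hf+h'g_{j_0},$$
where the endomorphism $h$ of $X(i,j_1)$ factors through $Y$. Then $h$ is nilpotent, so $f$ factors through $g_{j_0}$. The pushout $g_{j_1}$ of $g_{j_0}$ along $f$ therefore splits, a contradiction. Hence $|Y|\geq|X(i,j_0)|$, and $f$ is injective.

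Put $E=B(\kappa)$. These embeddings and the arrows of $\kappa$ place any two modules of $\kappa$ on a cycle in $\operatorname{ind}E$. By Lemma 2.1 and Proposition 2.3, $\kappa$ lies in a faithful, convex, generalized standard component $\mathcal C'$ of $\Gamma_E$.

An indecomposable injective $E$-module receives a nonzero map from $\kappa$. This map extends along the infinite chain of proper embeddings, so it lies in $\operatorname{rad}_E^\infty$. Thus $\mathcal C'$ contains no injective module.

By [JMS, Theorem 1.2], a faithful convex component without injective modules is either the acyclic connecting component of a tilted algebra or a ray tube of an almost concealed canonical algebra. Since $\mathcal C'$ contains cycles, $E$ is almost concealed canonical. The ray $\rho$ is obtained dually.

Finally, let $J=\operatorname{ann}\kappa\cap\operatorname{ann}\rho$ and
$$\phi(X)=|X|-|\operatorname{Hom}(A/J,X)|.$$
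This function vanishes exactly when $XJ=0$. It is additive on every almost split sequence that does not end in a summand of $A/J$, so (2) holds on $U_{m'}$ for large $m'$. Given $(i,j)$ of large level, choose $i'\le i$ and $j'\geq j$ with $X(i',j),X(i',j')\in\rho$ and $X(i,j')\in\kappa$. Then (2) gives $\phi(i,j)=0$. Hence $J\subseteq\operatorname{ann}U_{m'}=\operatorname{ann}U_m\subseteq J$. ∎

## 4. Proof of Theorem 1.2

By Proposition 2.2, we may assume that $\Gamma$ is faithful. Put $\mathcal P=d^{-1}(-\infty)$ and $\mathcal Q=d^{-1}(+\infty)$. By Proposition 2.3, $\mathcal C$ is a sincere, almost acyclic, generalized standard component, and the three required Hom-spaces vanish. For (i), it remains to factor the maps from $\mathcal P$ to $\mathcal Q$.

The set $\Delta$ is now finite. The category $\operatorname{add}\Delta$ is closed under extensions, because every indecomposable summand of an extension has nonzero maps from and to $\Delta$, and hence has $d=0$. For an indecomposable module $Z\notin\Delta$, we claim that
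$$\operatorname{Hom}(\Delta,Z)\neq0\ \Longrightarrow\ \operatorname{Ext}^1(Z,\Delta)\neq0, \tag{3}$$
$$\operatorname{Hom}(Z,\Delta)\neq0\ \Longrightarrow\ \operatorname{Ext}^1(\Delta,Z)\neq0. \tag{4}$$

For (3), factor a nonzero map repeatedly through left almost split maps. By (F2), we reach an arrow from $\Delta$ to a module $W\notin\Delta$ with $\operatorname{Hom}(W,Z)\neq0$. Then $d(W)=1$, so $\tau W\in\Delta$ and $W$ has no nonzero map to a projective module. By (F1),
$$\operatorname{Ext}^1(Z,\tau W)\cong D\operatorname{Hom}(W,Z)\neq0.$$
For (4), we find in the same way a module $W$ with $d(W)=-1$ and $\operatorname{Hom}(Z,W)\ne0$. Then $\tau^{-1}W\in\Delta$ and $\operatorname{Ext}^1(\tau^{-1}W,Z)\cong D\operatorname{Hom}(Z,W)\neq0$.

Wakamatsu's lemma [AR, Lemma 1.3] says that the cokernel $C$ of a minimal left approximation by an extension-closed subcategory $\mathcal X$ satisfies $\operatorname{Ext}^1(C,\mathcal X)=0$. The dual holds for kernels of minimal right approximations. By (3) and (4), these cokernels and kernels lie in $\operatorname{add}\Delta$ when $\mathcal X=\operatorname{add}\Delta$.

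Let $X\in\mathcal P$ and $Y\in\mathcal Q$. Since $\Gamma$ is faithful, the minimal left approximation of $A$ gives an exact sequence
$$0\to A\to M\to M'\to0,\qquad M,M'\in\operatorname{add}\Delta .$$
We have $\operatorname{Hom}(Y,\tau M')=0$ by Proposition 2.3, and so $\operatorname{Ext}^1(M',Y)=0$. Thus $Y$ is generated by $M$. The minimal right approximation of $Y$ therefore gives an exact sequence
$$0\to N'\to N\to Y\to0,\qquad N,N'\in\operatorname{add}\Delta .$$
Likewise $\operatorname{Hom}(N',\tau X)=0$, so $\operatorname{Ext}^1(X,N')=0$. Every map $X\to Y$ thus factors through $N\in\operatorname{add}\mathcal C$. This proves (i).

The core of $\mathcal C$ contains $\Gamma$, since it contains all oriented cycles. Conversely, by sincerity, a path from an injective to a projective module extends to a path with both ends in $\Gamma$. It therefore lies in $\Gamma$. So the core equals $\Gamma$, and $\Gamma$ contains a projective and an injective module. Every separating component must then be $\mathcal C$. This proves (ii), and (iii) is Proposition 2.2. ∎

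## 5. Examples: proof of Theorem 1.3

Let $K$ be an algebraically closed field. We write $S_a,P_a,I_a$ for the simple, projective and injective modules at a vertex $a$. Let $\Lambda$ be given by the quiver
$$y\longleftarrow u\xrightarrow{\ \gamma\ }1\ \underset{\beta}{\overset{\alpha}{\rightrightarrows}}\ 2\xrightarrow{\ \delta\ }v\longleftarrow x\longrightarrow w\longleftarrow z$$
with relations $\gamma\beta=0=\beta\delta$.

This is a coil enlargement of the Kronecker algebra. Let $X$ be the string module $1\xrightarrow{\alpha}2$ and $\overline X$ the string module $1\xrightarrow{\alpha}2\to v$. We coextend by $X\oplus S_x$, then coextend by $S_x\oplus S_z$, and then extend by $\overline X\oplus S_y$. This creates $v$, $w$ and $u$ in turn. The operations have types (ad 1\*), (ad 1\*) and (ad 1), with pivots $X$, $S_x$ and $\overline X$.

By [AST, Section 2], the resulting coil $\mathcal T$ is a standard component in a weakly separating family. It is therefore convex, and generalized standard by [Li3]. It contains $S_x$, $S_y$ and $S_z$. For $n\geq0$, let $M_n$ be the sincere string module
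$$y\leftarrow u\to1\xrightarrow{\alpha}2\ \Bigl(\xleftarrow{\beta}1\xrightarrow{\alpha}2\Bigr)^n\to v\leftarrow x\to w\leftarrow z .$$
It has $S_y$ in its socle and $S_x$ in its top.

Next, let $R$ be the one-point extension of $K\times H$ by $S_x\oplus N$. Here $x$ is the vertex of the factor $K$, the extension vertex is $y$, and $(H,N)$ is one of the following.

1. $H=K$ has the vertex $z$, and $N=S_z$. So $R$ is the path algebra of $x\leftarrow y\to z$.
2. $H$ is the path algebra of a quiver of type $\widetilde{\mathbb E}_6$ on seven new vertices, with all arrows pointing towards one leaf. The module $N$ is the indecomposable injective at that leaf. It is faithful over $H$.

Let $\mathcal Z$ be the set of indecomposable $R$-modules whose restriction to $K\times H$ is injective. Since $K\times H$ is hereditary, $\mathcal Z$ contains every indecomposable module with $y$ in its support and is closed under successors in $\operatorname{ind}R$.

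The set $\mathcal Z$ is finite. This is clear in case 1. In case 2, the modules with $y$ in their support correspond to the indecomposable representations of a poset [Ri, 2.5 and 2.6]. This poset consists of an isolated point and a three-element chain lying below two incomparable two-element chains. It contains none of the critical posets $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$, $(N,4)$, so it has finite type by Kleiner's theorem [Kl].

Define $A$ by joining the bound quivers of $\Lambda$ and $R$ at their common vertices, and setting to zero every path of length two with one arrow from each. This gives $A_1$ in case 1 and $A_2$ in case 2. Call the simple modules at the common vertices *shared*.

Each common vertex is a sink in one quiver and a source in the other. Splitting off the image of the incoming arrows there shows that every indecomposable $A$-module is a $\Lambda$-module or an $R$-module. The image of a map between a $\Lambda$-module and an $R$-module is a sum of shared simple modules. Hence every path can be refined so that it changes algebra only at shared simple modules. If its composite is nonzero, the refinement can be chosen with nonzero composite.

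**Lemma 5.1.** *The set $\Gamma$ of modules on cycles through $S_y$ is an infinite cycle-finite component. It contains $P_y$, $I_x$ and all $M_n$.*

*Proof.* The cycles
$$S_y\to M_n\to S_x\to P_y\to I_x\to S_y$$
give the stated modules. A refined cycle through $S_y$ consists of paths in $\operatorname{ind}\Lambda$ or $\operatorname{ind}R$ between shared simple modules. Hence $\Gamma\subseteq\mathcal T\cup\mathcal Z$.

Let $V,W\in\Gamma$. A path from $V$ to $W$ with nonzero composite contains at most one simple module. After refinement it thus consists of at most two paths, each inside $\mathcal T$ or $\mathcal Z$, whose ends are among $V$, $W$ and the shared simple modules. Their lengths are bounded, because $\mathcal T$ is generalized standard over $\Lambda$ and $\mathcal Z$ is finite. So $\operatorname{rad}_A^\infty(V,W)=0$, and Lemma 2.1 applies. ∎

**Lemma 5.2.** *No infinite sectional path in $\Gamma_A$ starts at $P_y$.*

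*Proof.* An irreducible map from $\mathcal Z$ to a module that is not an $R$-module must start at a shared simple module. This module must be $S_y$, since $S_x$ and $S_z$ are injective over $\Lambda$. By (F2) and (F3), an infinite sectional path from $P_y$ cannot stay in $\mathcal Z$. It would therefore begin with
$$P_y=Z_0\to Z_1\to\cdots\to Z_k=S_y .$$

The almost split sequence in $\operatorname{mod}R$ ending in $S_y$ remains almost split over $A$, because $S_y$ is projective over $\Lambda$. Its middle term is the sum of the $I_a$ over the arrows $y\to a$. There are at least two such arrows, and each $I_a$ maps onto $S_y$.

So, for $l=k$, the middle term of the almost split sequence ending in $Z_l$ is $Z_{l-1}\oplus F$ with $F\to Z_l$ surjective. Whenever this holds, $\tau Z_l\to Z_{l-1}$ is an irreducible epimorphism. As the path is sectional, the same then holds for $l-1$, provided $l\geq2$. At $l=1$ we obtain an irreducible epimorphism onto the projective module $P_y$, which is impossible. ∎

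**Proof of Theorem 1.3.** (i) One member $\Gamma_i$ of the family contains some $M_n$. This module is sincere over $A_1$, so $\operatorname{Supp}(\Gamma_i)=A_1$. The component of $\Gamma_{A_1}$ containing $\Gamma$ has a projective and an injective module, so it belongs to every separating family. By Lemma 5.2, it is not coherent. Thus $A_1$ is not a generalized multicoil algebra.

The arrow $y\to x$ acts nontrivially on only two indecomposable modules, $P_y$ and $I_x$. Moreover, $P_y$ is the only immediate predecessor of $I_x$. If $\Gamma_i$ is cyclic and coherent, Lemma 5.2 shows that it contains neither module. The arrow then annihilates $\Gamma_i$, and $B(\Gamma_i)\neq\operatorname{Supp}(\Gamma_i)$.

(ii) By Lemma 5.2, $P_y\in\Gamma\setminus\Omega$. This module contains the faithful $H$-module $N$. Hence the representation-infinite algebra $H$ is a quotient of $B(\Gamma\setminus\Omega)$. ∎
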